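\documentclass[reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title[Exchangeable trait allocations without labels]{Exchangeable Trait Allocations Without Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trait allocation records how strongly each data point belongs to each of a collection of unnamed groups. Campbell, Cai and Broderick showed that every exchangeable trait allocation has a de Finetti representation, and that the allocations with an exchangeable trait probability function (ETPF) are exactly the frequency models. We give short proofs of both theorems in full generality, dust included. The idea is to sort the traits using the odd-numbered data and then to read off the even-numbered data. This produces an exchangeable sequence in a countable set, with no auxiliary random labels. The ETPF theorem follows by shuffling each trait separately and applying the law of large numbers. We also show by example that the proposed extension to constrained ETPFs fails as stated.
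\end{abstract}

\maketitle

\section{Introduction}

De Finetti's theorem turns a symmetry assumption into a model: an exchangeable sequence is independent and identically distributed (i.i.d.) given a latent distribution \citep{deFinetti31,Hewitt55}. Many Bayesian models, however, concern the way data fall into groups, and the groups have no names. Before the theorem can be applied, the groups must be named in a way that respects the symmetry.

For clustering, the resulting representation is the paintbox of \citet{Kingman78}, and the finite-dimensional distributions are described by the probability functions of \citet{Pitman95}. \citet{Broderick13} developed counterparts of both for feature allocations, in which a data point may join several groups. \citet{Campbell18} treated \emph{trait allocations}, in which it may also join each group with any integer multiplicity. They proved two main theorems. First, a trait allocation is exchangeable if and only if it has a de Finetti representation. Second, it has an \emph{exchangeable trait probability function} (ETPF) if and only if it has a \emph{frequency model}.

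Their proof of the first theorem names the groups with i.i.d.\ uniform labels, following \citet{Aldous85}. So does the related proof of \citet{Crane16}, and so does the shortest proof we know of, given by \citet[Section 4.1]{Janson17} in the language of hypergraphs. On this route one checks that the labeled sequence is exchangeable and applies de Finetti's theorem on the space of finite multisets of $[0,1]$. One then extracts and enumerates the atoms of a random intensity measure, and shows that all other labels occur only once. The proof of the second theorem in \citet{Campbell18} further requires a consistent sequence of random orderings, a likelihood computation, a conditional independence lemma, and a reverse martingale.

In this work, we let half of the data supply the names. Sorting the traits by their values at the odd indices makes the even indices an exchangeable sequence in a countable set, and the first theorem follows from the discrete form of de Finetti's theorem. The only thing to check is that the odd indices tell the traits apart, which takes one comparison of two counts. Because the names are a function of the allocation, we can also follow them when the allocation is perturbed. This reduces the second theorem to the law of large numbers.

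Several ingredients are borrowed. Setting aside infinitely many indices as a reference is a device from the theory of exchangeable arrays \citep{Aldous81}, used for hierarchies by \citet{Forman18}. Our comparison of counts is in the spirit of the contraction lemma of \citet[Lemma 1.3]{Kallenberg05}. Lexicographic sorting of traits comes from \citet{Griffiths05} and \citet{Campbell18}. Reading a probability function as a symmetry of a randomly ordered allocation, and obtaining Poisson dust as a binomial limit, are ideas of \citet{Broderick13} and \citet{Campbell18}. We use none of the results of these papers in our proofs.

Section~\ref{sec:traits} defines trait allocations, and Section~\ref{sec:order} constructs the ordering. The two theorems are proved in Sections~\ref{sec:definetti} and~\ref{sec:freq}. \citet{Campbell18} also state a constrained variant of the second theorem; Section~\ref{sec:constrained}, which is not needed for the rest, gives a counterexample to it.

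\subsection{Notation and conventions}
We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $[N]=\{1,\dots,N\}$. The countable set of sequences in $\N_0$ with finitely many nonzero terms is $\K$. A multiset $t$ contains $t(\tau)$ copies of $\tau$, and members of a multiset are counted with multiplicity unless we say otherwise. A permutation of $\N$ is \emph{finite} if it moves finitely many indices.

Apart from elementary probability, we use only de Finetti's theorem in the following form \citep[Theorem 9.16]{Kallenberg97}. \emph{If $(Z_n)$ is an exchangeable sequence in a countable set, then there is a random distribution $\mu$ on that set such that the $Z_n$ are i.i.d.\ with distribution $\mu$, given $\mu$.} By the strong law of large numbers, $\mu$ is almost surely (a.s.) the limit of the empirical distributions of $Z_1,\dots,Z_M$.

\section{Trait allocations}\label{sec:traits}

Think of the indices as documents and of a trait as a topic. The trait is described by the number of words that each document devotes to it.

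\begin{definition}
A \emph{trait} is a nonzero function $\tau:\N\to\N_0$. It \emph{contains} $n$ if $\tau(n)>0$. It is \emph{dust} if it contains exactly one index, and \emph{regular} otherwise. A \emph{trait allocation} is a multiset $t$ of traits in which each index is contained in only finitely many members. Its \emph{restriction} $t_N$ is obtained by setting all values beyond $N$ to zero and discarding the traits that become zero. We call $t_N$ an \emph{allocation of $[N]$}.
\end{definition}

\citet{Campbell18} work with the consistent sequence $(t_N)$ in place of $t$. The two descriptions are equivalent, as we record in Appendix~\ref{app}. In particular, the distribution of a random trait allocation $T$ is determined by those of its restrictions $T_N$.

For an injection $\iota:\N\to\N$, let $t\circ\iota$ be the multiset of the nonzero functions $\tau\circ\iota$ with $\tau\in t$.

\begin{definition}
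A random trait allocation $T$ is \emph{exchangeable} if $T\circ\pi\eqd T$ for every finite permutation $\pi$.
\end{definition}

The restriction $(T\circ\iota)_N$ involves only the values of $\iota$ on $[N]$, where $\iota$ agrees with some finite permutation. So an exchangeable $T$ satisfies
\begin{equation}\label{eq:inj}
T\circ\iota\eqd T\qquad\text{for every injection }\iota:\N\to\N .
\end{equation}

\section{Ordering traits by their odd indices}\label{sec:order}

An ordering that looks at all of the data destroys exchangeability. For example, if the blocks of a partition are listed in order of appearance, then index $1$ is always in the first block while index $2$ need not be. We avoid this by looking only at the \emph{odd part} $(\tau(1),\tau(3),\tau(5),\dots)$ of each trait. Lemma~\ref{lem:sep} shows that this is enough.

\begin{definition}
A trait allocation is \emph{separated} if its regular traits have nonzero odd parts, and any two of its regular traits with the same odd part are equal.
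\end{definition}

\begin{lemma}\label{lem:sep}
An exchangeable trait allocation $T$ is a.s.\ separated.
\end{lemma}

\begin{proof}
For $m\in\N$, let $R_m(t)$ be the finite set of distinct regular traits of $t$ that contain $m$. Choose an injection $\iota_m$ that fixes $m$ and whose range consists of $m$ and the odd numbers. Every element of $R_m(T\circ\iota_m)$ is $\tau\circ\iota_m$ for some $\tau\in R_m(T)$, so
\[
|R_m(T\circ\iota_m)|\le|R_m(T)|<\infty .
\]
By \eqref{eq:inj} the two counts have the same distribution, so they are a.s.\ equal. Hence, a.s.\ for all $m$, the map $\tau\mapsto\tau\circ\iota_m$ is a bijection from $R_m(T)$ onto $R_m(T\circ\iota_m)$.

Let $\tau\in T$ be regular, and let $m$ be an index it contains. Since $\tau\circ\iota_m$ is still regular, $\tau$ contains a second index in the range of $\iota_m$, and that index is odd. If a regular $\sigma\in T$ has the same odd part as $\tau$, take $m$ to be an odd index contained in both. Then $\sigma\circ\iota_m=\tau\circ\iota_m$, so $\sigma=\tau$.
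\end{proof}

Sort the regular traits of a separated allocation in decreasing lexicographic order of their odd parts. Ties occur only between identical copies. A trait containing the odd index $m$ can be preceded only by traits containing an index at most $m$, and there are finitely many of these. We therefore obtain a unique sequence $\tau_1,\tau_2,\dots$, which we pad with zero functions if it is finite.

\begin{definition}\label{def:rows}
The \emph{rows} of a separated allocation $t$ are the pairs $Z_n(t)=(\xi_n,\xi'_n)\in\K^2$, $n\in\N$, given by
\[
\xi_{nk}=\tau_k(2n),\qquad
\xi'_{nj}=\#\{\text{dust traits }\tau\in t:\tau(2n)=j\},\qquad k,j\in\N .
\]
\end{definition}

The ordering has the following stability property, which drives both theorems.

\begin{lemma}\label{lem:stable}
Let $t^*$ be obtained from $t$ by permuting the values of each member at the even indices, possibly with a different permutation for each member. If $t$ and $t^*$ are separated, then the $k$th regular trait of $t^*$ is the permuted version of the $k$th regular trait of $t$.
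\end{lemma}

\begin{proof}
The permutations change neither the odd part of a trait nor the number of indices it contains. So the permuted list consists of the regular traits of $t^*$ and is still sorted.
\end{proof}

\section{De Finetti representation}\label{sec:definetti}

Any sequence of pairs $(\xi_n,\xi'_n)\in\K^2$ \emph{builds} a trait allocation as follows. For each $k$, include the function $n\mapsto\xi_{nk}$ unless it is zero. For each $n$ and $j$, include $\xi'_{nj}$ copies of the dust trait with value $j$ at $n$.

\begin{definition}\label{def:definetti}
A random trait allocation has a \emph{de Finetti representation} if, for some random distribution $\mu$ on $\K^2$, it is distributed as the allocation built from pairs that are i.i.d.\ with distribution $\mu$, given $\mu$.
\end{definition}

This is the definition of \citet[Section 4]{Campbell18}. Their construction attaches a.s.\ distinct labels to these traits and then erases them, which yields the same allocation.

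\begin{theorem}\label{thm:definetti}
A random trait allocation $T$ is exchangeable if and only if it has a de Finetti representation.
\end{theorem}

\begin{proof}
Permuting the pairs permutes the indices of the allocation they build, so an allocation with a de Finetti representation is exchangeable.

Conversely, let $T$ be exchangeable. By Lemma~\ref{lem:sep}, its rows $Z_n=Z_n(T)$ are a.s.\ defined. Given a finite permutation $\pi$, let $\pi'$ fix the odd indices and send $2n$ to $2\pi(n)$. Lemma~\ref{lem:stable} gives $Z_n(T\circ\pi')=Z_{\pi(n)}$ for all $n$, and $T\circ\pi'\eqd T$. So $(Z_n)$ is an exchangeable sequence in the countable set $\K^2$, and by de Finetti's theorem it is i.i.d.\ given a random distribution $\mu$. The allocation built from $(Z_n)$ is $T\circ\iota$ with $\iota(n)=2n$, which is distributed as $T$ by \eqref{eq:inj}.
\end{proof}

\section{Frequency models and probability functions}\label{sec:freq}

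The second theorem compares two subclasses of the exchangeable allocations. The first is defined by independence across traits.

\begin{definition}\label{def:freq}
A random trait allocation has a \emph{frequency model} if it has a de Finetti representation with
\begin{equation}\label{eq:freq}
\mu(\xi,\xi')=\prod_{k=1}^\infty\theta_{k\xi_k}\;\prod_{j=1}^\infty\frac{(\theta'_j)^{\xi'_j}e^{-\theta'_j}}{\xi'_j!}.
\end{equation}
Here $(\theta_{kj})_{j\ge0}$ is a random distribution on $\N_0$ for each $k\in\N$, the $\theta'_j$ are random nonnegative reals, and $\sum_{k,j\ge1}\theta_{kj}$ and $\sum_j\theta'_j$ are finite.
\end{definition}

Equation \eqref{eq:freq} says that all coordinates are independent under $\mu$, with $\xi_k\sim(\theta_{kj})_{j\ge0}$ and $\xi'_j\sim\mathrm{Poisson}(\theta'_j)$. By the Borel--Cantelli lemmas, such independent coordinates form an element of $\K^2$ a.s.\ if and only if the two sums are finite.

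The second subclass is defined through the restrictions. The \emph{multiplicity profile} $\overline{t_N}$ is obtained by replacing each trait of $t_N$ with the multiset of its nonzero values. The number of distinct orderings of the traits of $t_N$ is
\[
\kappa(t_N)=\frac{\bigl(\sum_\tau t_N(\tau)\bigr)!}{\prod_\tau t_N(\tau)!}.
\]

\begin{definition}\label{def:etpf}
A random trait allocation $T$ has an \emph{ETPF} if there is a nonnegative function $p$ such that, for every $N$ and every allocation $t_N$ of $[N]$,
\[
\PP(T_N=t_N)=\kappa(t_N)\,p\bigl(N,\overline{t_N}\bigr).
\]
\end{definition}

\begin{theorem}\label{thm:etpf}
A random trait allocation $T$ has a frequency model if and only if it has an ETPF.
\end{theorem}

The proof treats the ETPF as a symmetry. For a finite set $J\subset\N$, let the \emph{shuffle} $T^J$ be obtained by permuting the values of each member of $T$ on $J$ uniformly at random, using independent permutations for different members.

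\begin{lemma}\label{lem:shuffle}
If $T$ has an ETPF, then $T^J\eqd T$ for every finite $J$. Conversely, if $(T^{[N]})_N\eqd T_N$ for every $N$, then $T$ has an ETPF.
\end{lemma}

\begin{proof}
List the traits of $T_N$ in uniformly random order as the columns of a matrix $L$ with $N$ rows. If the matrix $\ell$ lists $t_N$, then
\[
\PP(L=\ell)=\PP(T_N=t_N)/\kappa(t_N).
\]
Two matrices have the same multiplicity profile exactly when they differ by reordering the columns and permuting entries within columns. Reordering never changes $\PP(L=\ell)$. So $T$ has an ETPF if and only if, for every $N$, permuting entries within the columns of $\ell$ does not change $\PP(L=\ell)$.

Suppose this invariance holds. Then shuffling the columns of $L$ on $J\subset[N]$ preserves the distribution of $L$. Thus $(T^J)_N\eqd T_N$ for all large $N$, and $T^J\eqd T$.

Conversely, shuffle each column of $L$ on all of $[N]$. The resulting matrix has the required invariance. Since the shuffles are i.i.d., it lists a copy of $(T^{[N]})_N$ in uniformly random order. If $(T^{[N]})_N\eqd T_N$, it is therefore distributed as $L$.
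\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:etpf}]
Suppose $T$ is built from a frequency model. Fix $N$ and condition on the parameters. The vectors $(\xi_{1k},\dots,\xi_{Nk})$, $k\in\N$, are independent and each has i.i.d.\ entries, so shuffling them preserves their joint distribution. Independently of these vectors and for each $j$, the counts $\xi'_{1j},\dots,\xi'_{Nj}$ can be generated by placing a $\mathrm{Poisson}(N\theta'_j)$ number of dust traits at independent uniform positions in $[N]$. Shuffling only redraws these positions. Hence $(T^{[N]})_N\eqd T_N$, and $T$ has an ETPF by Lemma~\ref{lem:shuffle}.

Now suppose $T$ has an ETPF. Permuting the indices in $[N]$ preserves $\kappa$ and the multiplicity profile, so $T$ is exchangeable. Let $Z_n=(\xi_n,\xi'_n)$ and $\mu$ be as in the proof of Theorem~\ref{thm:definetti}. We show that this $\mu$ has the form \eqref{eq:freq}, where $\theta_{kj}$ is the $\mu$-probability that the $k$th coordinate of $\xi$ equals $j$, and $\theta'_j\in[0,\infty]$ is the $\mu$-mean of the $j$th coordinate of $\xi'$.

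Fix $M$, and let $T^*$ be the shuffle of $T$ on $\{2,4,\dots,2M\}$. By Lemma~\ref{lem:shuffle}, $T^*\eqd T$. So $T^*$ is a.s.\ separated, and its rows satisfy $(Z^*_n)\eqd(Z_n)$. By Lemma~\ref{lem:stable}, $Z^*_n=Z_n$ for $n>M$, so the two sequences have the same limiting empirical distribution $\mu$. It follows that $(\mu,Z^*_1)\eqd(\mu,Z_1)$. That is, \emph{given $\mu$, the shuffled row $Z^*_1$ has distribution $\mu$.}

Given $T$, on the other hand, the coordinates of $Z_1^*$ are independent, because different traits are shuffled independently. By Lemma~\ref{lem:stable}, its $k$th regular coordinate is a uniform draw from $\xi_{1k},\dots,\xi_{Mk}$. Its $j$th dust coordinate is $\mathrm{Binomial}(S_{Mj},1/M)$, where $S_{Mj}=\sum_{n\le M}\xi'_{nj}$, since each of these $S_{Mj}$ dust traits lands on index $2$ with probability $1/M$. For $r\in\N$ and $x,y\in\N_0^r$, let $A_{xy}\subset\K^2$ be the set of pairs whose two sequences begin with $x$ and $y$ respectively. As $\mu$ is a function of $T$, the tower property gives
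\begin{equation}\label{eq:key}
\mu(A_{xy})=\EE\Biggl[\,\prod_{k=1}^r\frac{\#\{n\le M:\xi_{nk}=x_k\}}{M}\;\prod_{j=1}^r b_M(y_j;S_{Mj})\Biggm|\mu\Biggr]\quad\text{a.s.},
\end{equation}
where $b_M(\,\cdot\,;s)$ is the $\mathrm{Binomial}(s,1/M)$ mass function.

Let $M\to\infty$. By the strong law of large numbers, the $k$th fraction tends a.s.\ to $\theta_{kx_k}$, and $S_{Mj}/M\to\theta'_j$. If $s/M\to\lambda<\infty$, then $b_M(i;s)\to\lambda^ie^{-\lambda}/i!$. If $s/M\to\infty$, then $b_M(i;s)\le(s/M)^ie^{-(s-i)/M}\to0$. Bounded convergence in \eqref{eq:key} therefore yields, a.s.\ for all $r$, $x$ and $y$,
\[
\mu(A_{xy})=\prod_{k=1}^r\theta_{kx_k}\;\prod_{j=1}^r\frac{(\theta'_j)^{y_j}e^{-\theta'_j}}{y_j!},
\]
where a factor with $\theta'_j=\infty$ is read as zero. The left side sums to one over $x$ and $y$, so every $\theta'_j$ is finite. Letting $r\to\infty$ gives \eqref{eq:freq}. Finally, $\mu$ is concentrated on $\K^2$, so the two sums in Definition~\ref{def:freq} are finite by the second Borel--Cantelli lemma.
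\end{proof}

\section{Constrained probability functions}\label{sec:constrained}

The \emph{membership profile} of an index $n$ is the multiset of nonzero values $\tau(n)$ with $\tau\in t$. Let $\mathcal{C}$ be a set of allowed membership profiles. In a \emph{constrained frequency model}, each pair is drawn from \eqref{eq:freq} conditioned on producing an allowed membership profile. An allocation has a \emph{constrained ETPF} if the formula in Definition~\ref{def:etpf} holds whenever all indices in $[N]$ have allowed profiles, all other $t_N$ have probability zero, and $\sum_{t_N}\kappa(t_N)p(N,\overline{t_N})<\infty$.

\citet[Section 5]{Campbell18} state that these two classes coincide. Their argument normalizes $\kappa p$ and applies Theorem~\ref{thm:etpf}, but the normalized distributions need not be consistent as $N$ varies. The example below shows that the statement itself fails. It is an instance of the fact that limits of factorizing distributions need not factorize \citep{Geiger06}. We identify a set with its indicator function.

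\begin{proposition}
Assign each index independently and uniformly to a set $A$, to a set $B$, or to neither, and let $T=\{A\cup B,A,B\}$. With $\mathcal{C}=\{\emptyset,\{1,1\}\}$, the allocation $T$ has a constrained ETPF but no constrained frequency model.
\end{proposition}

\begin{proof}
Let $t_N$ obey the constraint and consist of sets of sizes $a+b$, $a$ and $b$, where $a\ge b\ge0$ and empty sets are omitted. Every covered index is covered twice, so exactly $a+b$ indices are covered. The largest set contains all of them, and the other two partition them. Such allocations are thus exactly the possible values of $T_N$. Each has probability $2\cdot3^{-N}$ if $a>0$ and $3^{-N}$ otherwise, while $\kappa(t_N)$ is $6$ if $b>0$ and $1$ otherwise. The ratio depends only on $(N,a,b)$ and defines $p$ on these multiplicity profiles. Set $p=0$ on all others. For each $N$ only finitely many $t_N$ have $p>0$, so this is a constrained ETPF.

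Suppose $T$ had a constrained frequency model, and condition on its parameters. Some index a.s.\ lies in no trait, so $\mu(0,0)>0$ in \eqref{eq:freq}, and every $\theta_{k0}$ is positive. Each infinite trait comes from a coordinate $k$ with $\theta_{k1}>0$. For two such coordinates $k\ne l$, joining exactly these two traits with multiplicity one is allowed and has mass
\[
\mu(0,0)\,\frac{\theta_{k1}\theta_{l1}}{\theta_{k0}\theta_{l0}}>0 .
\]
So a.s.\ any two infinite traits share an index. But $A$ and $B$ are a.s.\ infinite and disjoint.
\end{proof}

\section{Conclusions}

Both representation theorems for trait allocations follow from one construction, in which the odd indices order the traits and the even indices are read off as rows. Applying a common permutation to all traits shows that the rows are conditionally i.i.d. Applying a separate permutation to each trait shows that, under an ETPF, their common distribution is a product with Poisson dust.

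\appendix
\section{Consistent sequences and measurability}\label{app}

We check that $t\mapsto(t_N)$ is a bijection from trait allocations onto the sequences of allocations of $[N]$ in which each term is the restriction of the next.

Given such a sequence, list the traits of $t_1$. Once the traits of $t_N$ are listed, consistency matches them one-to-one with the traits of $t_{N+1}$ that do not vanish on $[N]$. Use this matching to extend each listed trait to the index $N+1$, and append the remaining traits of $t_{N+1}$. In the limit we obtain a list of the members of an allocation $t$ with the prescribed restrictions.

For uniqueness, only finitely many members of $t$ contain the first index of a given trait $\tau$. So for large $N$, the members that agree with $\tau$ on $[N]$ are exactly the copies of $\tau$. Hence $(t_N)$ determines $t(\tau)$.

If the matchings and orders above are chosen by a fixed rule, each value of each listed trait is determined at a finite stage, and so is a measurable function of $(t_N)$. The counts, orderings and rows in the main text are defined by countably many comparisons of these values and are therefore measurable. A shuffle is defined by attaching i.i.d.\ permutations to the entries of the list; its distribution does not depend on the list chosen.

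\end{document}
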